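\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Short proofs of explicit bounds for long survival of the contact
process on finite random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Cator and Don gave explicit conditions under which the contact
process on Erd\H{o}s-R\'enyi graphs and on configuration model graphs has an
exponentially large expected extinction time. We give short, elementary proofs
of their theorems. The Erd\H{o}s-R\'enyi bounds follow from a count of level
crossings and one binomial inequality. For the configuration model we let a
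connected cluster of infections grow, cut it in half, and repeat. This replaces
their large deviation analysis of cuts, and it works for every infection rate
above $1/(m-2)$, where $m>2$ is the mean degree. That range contains theirs.
\end{abstract}

\paragraph{Keywords:} Contact process, extinction time, metastability, locally
sparse graphs.

\section{Introduction}

In the contact process of Harris \cite{Harris}, an infected node heals at rate
$1$ and passes the infection along each of its edges at rate $\tau$. On a graph
with $N$ nodes the infection disappears at some finite time $T_N$, and one asks
for which $\tau$ this time is exponential in $N$. For random regular graphs the
threshold is the lower critical value of the regular tree \cite{LS,MV}, which
for degree $d$ is at most $1/(d-2)$ \cite{Pemantle}. For general degree
distributions with a giant component, long survival at large $\tau$ was proved
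in \cite{BNNS}.

Cator and Don \cite{CD} obtained explicit bounds. Their main result consists of
three theorems: Theorem 3.2 for dense Erd\H{o}s-R\'enyi graphs, Theorem 3.4 for
sparse ones and Theorem 4.6 for the configuration model (we use the numbering
of the arXiv version). Like \cite{GMT}, they bound the number of edges leaving
a set of nodes and compare with a birth-death process. For the configuration
model, the bound on edges takes Cram\'er's theorem, the exact law of a cut,
Stirling's formula and a version of Varadhan's lemma. Nam, Nguyen and Sly
\cite[Theorem 5]{NNS} proved long survival on a wider range, which includes all
$\tau>1/(\nu-1)$, where $\nu=\E[D(D-1)]/\E[D]>1$ and $D$ is the degree. Their
proof combines exponential growth on Galton-Watson trees with a refinement of
the embedded expanders of \cite{BNNS}, and their theorem does not specify the
exponential rate.

The aim of this paper is to prove the three theorems of \cite{CD} with less
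machinery. There are two arguments.
\begin{enumerate}
\item For Erd\H{o}s-R\'enyi graphs we keep the idea of a uniform bound on cuts.
Counting level crossings makes the coupling and the hitting time equations
unnecessary (Section \ref{sec:cross}). A single inequality then gives the
growth rate in both the dense and the sparse case (Section \ref{sec:ER}).
\item For the configuration model with finite mean degree $m>2$ we do not
estimate cuts at all. We use only the number of edges and the fact that small
sets of nodes contain few cycles. The result is long survival for
$\tau>1/(m-2)$, which implies the theorem of \cite{CD} (Section \ref{sec:CM}).
\end{enumerate}
Since $\nu\geq m-1$, the threshold $1/(m-2)$ is also a consequence of
\cite{NNS}; our contribution is the proof. No result of \cite{CD} or \cite{NNS}
is used. Borrowed ideas are credited where they appear.

\section{Counting level crossings}\label{sec:cross}

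Let $G=(V,E)$ be a graph on $N$ nodes, possibly with multiple edges. Each edge
consists of two opposite \emph{arcs}. By independent Poisson clocks, every node
heals at rate $1$ and every arc \emph{fires} at rate $\tau$. A firing arc
infects its head if its tail is infected. We write $I_t$ for the infected set,
always take $I_0=V$, and let $T$ be the extinction time. Note that
$\E[T]\geq1$, and that passing to a subgraph can only decrease $T$. For
$S\subseteq V$, let $L_S$ be the number of edges between $S$ and its
complement.

\begin{lemma}\label{lem:cross}
For $1\leq k\leq N$, let $d_k$ be the expected number of jumps of $|I_t|$ from
$k$ to $k-1$. Then $d_k\geq 1$ and $\sum_kd_k\leq N\,\E[T]$. If $k<N$ and
$L_S\geq M_k$ for all sets $S$ of size $k$, then
\[
d_{k+1}\geq\frac{\tau M_k}{k}\,d_k .
\]
\end{lemma}

\begin{proof}
Let $t_k<\infty$ be the expected time spent with $k$ infected nodes. Then
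$d_k=kt_k$, so $\sum_kd_k\leq N\,\E[T]$. As $|I_t|$ travels from $N$ to $0$, we
have $d_k\geq1$, and every jump from $k$ to $k+1$ is followed by a jump back.
The expected number of these upward jumps is at least $\tau M_kt_k$.
\end{proof}

For the complete graph, the products that arise in this way add up to a Poisson
probability, see \cite[Section 3.2]{BBN}. The same happens when the cuts are
only close to those of a weighted complete graph.

\begin{proposition}\label{prop:rate}
Let $p>0$ and let $a\geq1$ be an integer. Suppose that $L_S\geq pk(N-a-k)$
whenever $k=|S|\geq a$. If $\lambda:=Np\tau\geq1$, then
\[
\E[T]\geq N^{-2}\lambda^{N-2a}e^{N/\lambda-N}.
\]
\end{proposition}

\begin{proof}
Put $n=N-2a$ and $y=N/\lambda$. If $n<y$, the right side is at most
$(\lambda e^{1-\lambda})^y\leq1$ and we are done. Let $n\geq y$. Lemma
\ref{lem:cross} gives $d_a\geq1$ and $d_{k+1}\geq d_k(N-a-k)/y$ for
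$a\leq k<N-a$. Hence
\[
N\,\E[T]\geq\sum_{j=0}^nd_{N-a-j}\geq\frac{n!}{y^n}\sum_{j=0}^n\frac{y^j}{j!}
=\frac{n!}{y^n}\,e^y\,\P(\mathrm{Pois}(y)\leq n).
\]
By Markov's inequality the probability is at least $1/(n+1)\geq1/N$. Finally,
$e^N\geq N^n/n!$ gives $n!/y^n\geq\lambda^ne^{-N}$.
\end{proof}

\section{Long survival on the Erd\H{o}s-R\'enyi graph}\label{sec:ER}

From here on the graph is random. The expectation $\E[T_N]$ is taken with the
graph held fixed, and `w.h.p.' means with probability tending to $1$ over the
choice of the graph. For $G_{N,p}$ we need one estimate, which goes back to
Okamoto \cite{Okamoto}.

\begin{lemma}\label{lem:bin}
If $X$ is binomial and $s>0$, then
$\P(\sqrt X<\sqrt{\E[X]}-\sqrt s)\leq e^{-s}$.
\end{lemma}

\begin{proof}
We may assume that $u=\sqrt{\E[X]}-\sqrt s>0$. For $\theta>0$ we have
$\log\E[e^{-\theta X}]\leq-(1-e^{-\theta})\E[X]\leq
-\frac{\theta}{1+\theta}\E[X]$. Therefore
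$\log\P(X\leq u^2)\leq\theta u^2-\frac{\theta}{1+\theta}\E[X]$, which equals
$-s$ for $\theta=\sqrt s/u$.
\end{proof}

There are $2^N$ sets of nodes. So for each fixed $b>\log2$, w.h.p.
\begin{equation}\label{eq:cuts}
\sqrt{L_S}\geq\sqrt{pk(N-k)}-\sqrt{bN}\qquad
\text{for all $S\subseteq V$, where }k=|S|.
\end{equation}

\begin{proposition}\label{prop:ER}
Let $p=p(N)>0$ and define $\eps(\sigma)=(32/\sigma)^{1/3}$. On $G_{N,p}$,
w.h.p., for all $\tau$ with $\lambda=Np\tau\geq1$,
\[
\frac1N\log\E[T_N]\geq\Bigl(1-\eps(Np)-\frac2N\Bigr)\log\lambda
+\frac1\lambda-1-\frac{2\log N}{N}.
\]
\end{proposition}

\begin{proof}
Take $a=\lceil\eps(Np)N/2\rceil$, so that $2N/\sqrt{pa}\leq a$. For $k\geq a$,
inequality \eqref{eq:cuts} with $b=1$ gives
$L_S\geq pk(N-k)-2N\sqrt{pk}\geq pk(N-a-k)$. Now apply Proposition
\ref{prop:rate}.
\end{proof}

\subsection{The dense case}

\begin{theorem}[{\cite[Theorem 3.2]{CD}}]\label{thm:dense}
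Consider $G_{N,p}$ with $Np\to\infty$, and fix $\eps\in(0,1)$.
\begin{enumerate}
\item If $Np\tau\to\infty$, then w.h.p.\
$\E[T_N]\geq e^{(1-\eps)\log(Np\tau)N}$.
\item If $Np\tau=\lambda>1$ is constant, then w.h.p.\
$\E[T_N]\geq e^{((1-\eps)\log\lambda+1/\lambda-1)N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:ER} gives
$\frac1N\log\E[T_N]\geq(1-o(1))\log\lambda+1/\lambda-1-o(1)$ with
$\lambda=Np\tau$. Both statements follow.
\end{proof}

\subsection{The sparse case}

For a constant $\sigma>4\log2$, put
\[
\gamma=\sqrt{\frac{\log2}{\sigma}}<\frac12,\qquad
\tau_0(\sigma)=\frac{1}{\sigma(\sqrt{1-\gamma}-\sqrt\gamma)^2}>\frac1\sigma .
\]
As $\sigma\to\infty$ we have $\tau_0(\sigma)=(1+o(1))/\sigma$ and
$\eps(\sigma)=o(1)$.

\begin{theorem}[{\cite[Theorem 3.4]{CD}}]\label{thm:sparse}
Consider $G_{N,\sigma/N}$ with $\sigma>4\log2$, and fix $\tau>\tau_0(\sigma)$.
There is $\eta>0$ such that w.h.p.\ $\E[T_N]>e^{\eta N}$. Moreover, w.h.p.
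\begin{equation}\label{eq:sparse}
\frac1N\log\E[T_N]\geq(1-\eps(\sigma))\log(\tau\sigma)
+\frac{1-\eps(\sigma)}{\tau\sigma}-1 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:cuts}, $\sqrt{L_S/k}\geq\sqrt{\sigma(1-k/N)}-\sqrt{bN/k}$. At
$k/N=\gamma$ and $b=\log2$, the right side equals $\tau_0(\sigma)^{-1/2}$.
Taking $b$ slightly larger, we find $r>1$ such that w.h.p.\ $\tau L_S/k\geq r$
whenever $k/N$ lies in a fixed interval around $\gamma$. By Lemma
\ref{lem:cross}, the $d_k$ grow geometrically across this interval, which
proves the first claim. The second holds for every fixed $\tau\geq1/\sigma$ by
Proposition \ref{prop:ER}, because the constant $\eps(\sigma)/(\tau\sigma)$
absorbs the terms that vanish as $N\to\infty$.
\end{proof}

This completes the proof of both Erd\H{o}s-R\'enyi theorems. As a by-product,
the next section will lower $\tau_0(\sigma)$ to $1/(\sigma-2)$.

\section{The configuration model}\label{sec:CM}

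Give the nodes i.i.d.\ numbers of stubs, distributed as $D$ with mean $m$, and
match the $B$ stubs uniformly at random. If $B$ is odd, one stub is matched to
a dummy and discarded. Multiple edges are kept, and loops have no effect on the
infection.

An arc fires before its tail heals with probability $q=\tau/(1+\tau)$. The
condition $\tau(m-2)>1$ is the same as $q(m-1)>1$. In a regular tree it says
that an infection which only moves forward is supercritical. To allow unequal
degrees we put weights on the arcs. Say that the arc $g$ \emph{follows} $f$,
written $f\to g$, if $g$ starts at the head of $f$ and is not the reverse of
$f$.

\begin{lemma}\label{lem:weights}
Let $G$ be a loopless graph with $N$ nodes and at least $mN/2$ edges, and let
$\beta\in(0,1)$ satisfy $2\beta<(1-q)(q(m-1)-1)$. Then there are weights
$z_f\in[0,1]$ on the arcs, not all zero, such that
\begin{equation}\label{eq:weights}
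q\sum_{g:\,f\to g}z_g\geq z_f+\beta\qquad\text{whenever }z_f>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ maximize, over $[0,1]^V$, the function
\[
F(x)=\sum_{uv\in E}\bigl(2qx_ux_v-q^2x_u^2-q^2x_v^2\bigr)
-\sum_{v\in V}\bigl((1-q^2)x_v^2+2\beta x_v\bigr).
\]
Since $F(1,\dots,1)\geq N[(1-q)(q(m-1)-1)-2\beta]>0$, we have $x\neq0$. At a
node with $x_v>0$, maximality gives $\partial F/\partial x_v\geq0$, that is,
\begin{equation}\label{eq:max}
q\sum_{\text{arcs }(v,w)}(x_w-qx_v)\geq(1-q^2)x_v+\beta .
\end{equation}
For an arc $f=(u,v)$, set $z_f=\max(x_v-qx_u,0)$. By \eqref{eq:max}, some
weight is positive. If $z_f>0$, then $x_v>0$. Subtracting the term
$q(x_u-qx_v)$ of the reverse arc from both sides of \eqref{eq:max} leaves
$x_v-qx_u+\beta$ on the right, which proves \eqref{eq:weights}.
\end{proof}

Up to a factor, the quadratic part of $F$ is the Bethe Hessian \cite{SKZ}, and
the substitution $x_v-qx_u$ is familiar from the Ihara-Bass formula
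\cite{Bass}. The lemma is a version, with bounded weights and a margin $\beta$,
of the fact that non-backtracking walks multiply at rate at least $m-1$
\cite{AHL}.

For a nonempty set $K$ of nodes that spans $E(K)$ edges, put
\[
c(K)=E(K)-|K|+1 .
\]
If $K$ is connected, then $c(K)\geq0$ is its number of independent cycles. A
connected cluster of infections can only run into itself by closing a cycle.
We keep the cluster connected, and small enough to have few cycles, by halving
it regularly. (Splitting of trees is used in a different way, for an induction
on the size of the graph, in \cite{MMVY}.)

\begin{proposition}\label{prop:halve}
Let $G$ and $\beta$ be as in Lemma \ref{lem:weights}, with all degrees at most
$\Delta$. Let $n\geq1$ be an integer, and suppose that $c(K)\leq\beta|K|/32$
whenever $1\leq|K|\leq4n$. Then
\[
\E[T]\geq\frac{\exp\bigl(\beta^2n/(32\Delta^2)\bigr)}{(1+\tau)\Delta N}.
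\]
\end{proposition}

\begin{proof}
We maintain a walk in $G$, with node set $K$, and a set $A$ of \emph{active}
arcs. Every active arc has positive weight, an infected tail in $K$, and its
head outside $K$. Let $Z$ be the total weight of $A$. A \emph{step} occurs at
the next of the following events, and has a \emph{gain} $X$.
\begin{enumerate}
\item[(a)] The tail of an active arc heals. Deactivate the active arcs leaving
it, and let $-X$ be their total weight.
\item[(b)] An active arc $f=(u,v)$ fires, so that $v$ is now infected. Insert
the detour $u,v,u$ into the walk. Deactivate the arcs entering $v$, and
activate the arcs of positive weight from $v$ to nodes outside $K$. Let
$X=\sum_{g:\,f\to g}z_g-z_f$.
\end{enumerate}
If in (b) the node $v$ has $i+1$ edges to the old set $K$, then $c(K)$
increases by $i$ and $Z$ increases by at least $X-2i$. So in both cases
\begin{equation}\label{eq:gain}
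Z+2c(K)\ \text{ increases by at least }X .
\end{equation}
Clearly $|X|\leq\Delta$. While $A\neq\emptyset$, steps occur at a rate
$r\leq(1+\tau)|A|$, and \eqref{eq:weights} gives
\[
\E[X\mid\text{past}]
=\frac1r\sum_{f\in A}\Bigl(\tau\sum_{g:\,f\to g}z_g-(1+\tau)z_f\Bigr)
\geq\frac{(1+\tau)|A|\beta}{r}\geq\beta .
\]

Call the state \emph{good} if the walk has length at most $2n$ and
$Z\geq\beta n/2$. A \emph{round} consists of $n$ steps from a good state. Let
$X_1,\dots,X_n$ be the gains, where any steps that remain after $A$ becomes
empty are assigned gain $\beta$. By the maximal form of the Azuma-Hoeffding
inequality \cite{Hoeffding},
\[
\P\bigl(X_1+\dots+X_j\leq\beta j-\beta n/4\text{ for some }j\leq n\bigr)
\leq\exp\Bigl(-\frac{(\beta n/4)^2}{2n\Delta^2}\Bigr)=:\pi .
\]
If this event occurs, the round fails and we stop. Suppose it does not occur.
During the round $|K|\leq3n+1\leq4n$, so $0\leq2c(K)\leq\beta n/4$. By
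\eqref{eq:gain}, $Z>\beta j$ after $j$ steps. Thus $A$ stays nonempty, and we
end with $Z>\beta n$ and a walk of length at most $4n$. Cut this walk into two
walks of length at most $2n$. For one of them, the active arcs with tail on it
have total weight at least $Z/2$. Keep only that half and those arcs. The state
is good again, and the next round begins.

A good state exists at time $0$, when all nodes are infected. Start with one
active arc, the walk consisting of its tail. Without waiting for the clocks,
apply rule (b) $n$ times to arbitrary active arcs. Each gain is at least
$\beta$ by \eqref{eq:weights}, so after $j\geq1$ applications
\eqref{eq:gain} gives $Z\geq\beta j-\beta(j+1)/16\geq\beta j/2$. Hence we never
run out of active arcs, and the final state is good.

The expected number of rounds that are begun is at least $1/\pi$. In each of
them the infection is alive until the first step, and the mean waiting time for
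that step is at least $1/((1+\tau)\Delta N)$.
\end{proof}

Random graphs meet the hypothesis by a standard first moment count. See
\cite{Kriv} for this local sparsity property, and \cite[Section 5.3]{GHJ} for
its use with a threshold contact process on cubic graphs.

\begin{lemma}\label{lem:sparse}
Let $2<m'<m<\infty$ and $\eta\in(0,1)$. Consider the configuration model with
mean degree $m$, or the graph $G_{N,m/N}$. There are constants $\Delta$ and
$\alpha>0$ such that w.h.p.\ some loopless spanning subgraph has at least
$m'N/2$ edges, all degrees at most $\Delta$, and $c(K)\leq\eta|K|$ whenever
$1\leq|K|\leq\alpha N$.
\end{lemma}

\begin{proof}
For $G_{N,m/N}$, let $D\sim\mathrm{Pois}(m)$. Choose $\Delta\geq m$ such that
$m''=m-2\E[D;D>\Delta]$ exceeds $m'$, and call a node \emph{light} if its
degree is at most $\Delta$. By the law of large numbers for the degrees, the
light nodes w.h.p.\ span at least $(m''-o(1))N/2$ edges, loops included.

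Let $\alpha\leq1/4$. Call a set of $k$ light nodes, $1\leq k\leq\alpha N$,
\emph{bad} if it spans at least $j=k+\lfloor\eta k\rfloor$ edges. In the
configuration model we condition on the degrees, and may assume $B\geq2N$. Then
$j$ prescribed pairs of stubs are all matched with probability at most
$(B-2j)^{-j}\leq N^{-j}$. In $G_{N,m/N}$, any $j$ prescribed edges are present
with probability $(m/N)^j$. So in both models a given set is bad with
probability at most $(\Delta^2k^2/N)^j/j!\leq(e\Delta^2k/N)^j$. There are at
most $(eN/k)^k$ sets of size $k$. Hence the expected number of nodes that lie
in a bad set is at most
\[
\sum_{k\geq1}k\,(e^2\Delta^2)^k(e\Delta^2\alpha)^{\lfloor\eta k\rfloor},
\]
which is finite for small $\alpha$. So w.h.p.\ there are at most $\sqrt N$ such
nodes. Keep only the edges between light nodes that lie in no bad set. This
costs at most $\Delta\sqrt N$ further edges. It also removes all loops, since a
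light node with a loop is itself a bad set.
\end{proof}

\begin{theorem}\label{thm:CM}
Consider the configuration model with $2<m\leq\infty$, or $G_{N,m/N}$ with
$2<m<\infty$. If $\tau>1/(m-2)$, then there is $c>0$ such that w.h.p.\
$\E[T_N]>e^{cN}$.
\end{theorem}

\begin{proof}
Let $m<\infty$. Choose $m'<m$ with $\tau(m'-2)>1$, and then $\beta$ as in Lemma
\ref{lem:weights} for $m'$. Take the subgraph of Lemma \ref{lem:sparse} with
$\eta=\beta/32$, and apply Proposition \ref{prop:halve} with
$n=\lfloor\alpha N/4\rfloor$.

For $m=\infty$ a crude bound suffices. Fix an integer $r>4$ with
$\tau(\sqrt r/2-1)^2\geq1$, and let $U$ be the set of nodes of degree at least
$8r$. Since $B/N\to\infty$, w.h.p.\ $B\geq12rN$, and $U$ has linear size and
holds at least $2B/3$ stubs. Condition on such degrees, and let $S\subseteq U$
with $|U|/4\leq|S|\leq|U|/2$. Both $S$ and $U\setminus S$ hold at least $2r|U|$
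stubs, and one of them holds at least $B/3$. Match $r|U|$ free stubs of the
other part one at a time. Each is matched across with conditional probability
at least $(B/3-rN)/B\geq1/4$. By Lemma \ref{lem:bin} with $s=|U|$ and a union
bound, w.h.p.\ every such $S$ has at least
$(\sqrt r/2-1)^2|U|\geq2|S|/\tau$ edges to $U\setminus S$. Lemma
\ref{lem:cross} for the graph on $U$ gives $\E[T_N]\geq2^{|U|/4-2}/N$.
\end{proof}

In particular, Theorem \ref{thm:sparse} holds with
$\tau_0(\sigma)=1/(\sigma-2)$. This is below the explicit threshold in the
proof of \cite[Theorem 3.4]{CD}, whose reciprocal is by construction less than
$(\sqrt\sigma-\sqrt{4\log2})^2<\sigma-4\log2$.

It remains to compare with the threshold of \cite{CD} for the configuration
model, which is defined as follows. Write $\ell(x)=x\log x$,
$H(\gamma)=-\ell(\gamma)-\ell(1-\gamma)$ and
$R(x)=\sup_\theta(\theta x-\log\E[e^{\theta D}])$. Let
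\[
\phi(a_1,a_2;\rho)=\tfrac12\bigl[\ell(a_1+a_2)+\ell(a_1-\rho)+\ell(a_2-\rho)
\bigr]-\ell(a_1)-\ell(a_2)+\ell(\rho)
\]
if $a_1a_2>\rho(a_1+a_2)$, and $\phi=0$ otherwise. This function is continuous,
and nonincreasing in $\rho$. Put
\[
\Psi(\gamma,\rho)=\inf_{a_1,a_2\geq0}\Bigl[\phi(a_1,a_2;\rho)
+\gamma R\Bigl(\frac{a_1}{\gamma}\Bigr)
+(1-\gamma)R\Bigl(\frac{a_2}{1-\gamma}\Bigr)\Bigr].
\]
Then $\mu_0$ is the supremum of $\rho/\gamma$ over all $0<\gamma<1/2$ and
$0<\rho<\gamma(1-\gamma)m$ with $\Psi(\gamma,\rho)>H(\gamma)$. We set $\mu_0=0$
if there is no such pair.\footnote{This can happen even if
$\E[2^{-D/2}]<1/2$, contrary to Lemma 4.5 in the arXiv version of \cite{CD}.
Let $D=0$ with probability $1/3$ and $D=10$ otherwise. Taking $a_1=0$ and
$a_2=(1-\gamma)m$ gives
$\Psi(\gamma,\rho)\leq\gamma\log3<\gamma\log4\leq H(\gamma)$. Theorem
\ref{thm:CM} provides a finite threshold in such cases too.}

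\begin{corollary}[{\cite[Theorem 4.6]{CD}}]
If $\E[2^{-D/2}]<1/2$, then $m>2$ and $\mu_0\leq m-2$. Consequently, for each
$\tau>1/\mu_0$ there is $c>0$ such that w.h.p.\ $\E[T_N]>e^{cN}$.
\end{corollary}

\begin{proof}
Jensen's inequality gives $m>2$, and we may assume $m<\infty$. Suppose that
$(m-2)\gamma\leq\rho<\gamma(1-\gamma)m$, so that $\gamma<2/m$. Since $R(m)=0$,
\[
\Psi(\gamma,\rho)-H(\gamma)\leq h(\gamma):=
\phi\bigl(\gamma m,(1-\gamma)m;(m-2)\gamma\bigr)-H(\gamma).
\]
The terms $\gamma\log\gamma$ in $h$ cancel. Up to an affine function, what
remains is $(m-1)[\ell(\kappa-\gamma)-\ell(1-\gamma)]$, where
$\kappa=m/(2m-2)\in(2/m,1)$. As $\ell''$ is decreasing, $h$ is convex on
$[0,2/m]$. Also $h(0)=0$ and $h(2/m)=-H(2/m)<0$. Hence $h\leq0$, and the pair
$(\gamma,\rho)$ does not contribute to $\mu_0$. Theorem \ref{thm:CM} now
applies.
\end{proof}

\subsection*{Two special degree distributions}

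The three theorems are now proved. Cator and Don also work out constant and
Poisson degrees as examples. In both cases we recover their conditions for long
survival, and growth rates of the same asymptotic form, with different explicit
error terms.

\subsubsection*{Regular graphs}

For constant degree $d\geq3$, Theorem \ref{thm:CM} covers $\tau>1/(d-2)$. For
the growth rate, let $dN$ be even and $p=d/N$. Then $\E[L_S]\geq pk(N-k)$ for
$|S|=k$. Exchanging partners between two pairs of stubs changes $L_S$ by at
most $2$, so $\P(|L_S-\E[L_S]|\geq t)\leq2e^{-t^2/(4dN)}$ by the Azuma
inequality for pairings \cite[Theorem 2.19]{Wormald}. Taking $t=2\sqrt d\,N$
shows that w.h.p.\ Proposition \ref{prop:rate} applies with
$a=\lceil(4/d)^{1/4}N\rceil$. Thus \eqref{eq:sparse} holds for $\tau>1/d$, with
$\sigma=d$ and with $2(4/d)^{1/4}$ in place of $\eps(\sigma)$.

\subsubsection*{Poisson degrees}

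Let $D\sim\mathrm{Pois}(\mu)$. The nodes of positive degree form a
configuration model of linear size with mean degree $m=\mu/(1-e^{-\mu})$, to
which Theorem \ref{thm:CM} applies if $m>2$. Given $B$, the
$\lfloor B/2\rfloor$ edges have independent uniform endpoints. So each $L_S$ is
binomial with mean $pk(N-k)$, where $Np=2\lfloor B/2\rfloor/N\to\mu$ in
probability. Nothing else about the graph was used in Proposition
\ref{prop:ER}, so \eqref{eq:sparse} holds with $\sigma=\mu$ for every
$\tau>1/\mu$.

\begin{thebibliography}{99}
\bibitem{AHL} N. Alon, S. Hoory and N. Linial. The Moore bound for irregular
graphs. \emph{Graphs Combin.} 18:53--57, 2002.
\bibitem{BBN} F. Ball, T. Britton and P. Neal. On expected durations of
birth-death processes, with applications to branching processes and SIS
epidemics. \emph{J. Appl. Probab.} 53, 2016. arXiv:1408.0641.
\bibitem{Bass} H. Bass. The Ihara-Selberg zeta function of a tree lattice.
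\emph{Internat. J. Math.} 3:717--797, 1992.
\bibitem{BNNS} S. Bhamidi, D. Nam, O. Nguyen and A. Sly. Survival and
extinction of epidemics on random graphs with general degree. \emph{Ann.
Probab.} 49:244--286, 2021.
\bibitem{CD} E. Cator and H. Don. Explicit bounds for critical infection rates
and expected extinction times of the contact process on finite random graphs.
\emph{Bernoulli} 27:1556--1582, 2021. arXiv:1804.03753.
\bibitem{GMT} A. Ganesh, L. Massouli\'e and D. Towsley. The effect of network
topology on the spread of epidemics. In \emph{Proc. IEEE INFOCOM}, 2005.
\bibitem{GHJ} M. Gao, K. He and T. Jiang. Tight variable-occurrence bounds and
exponential separations for Moser--Tardos and WalkSAT on 3-CNF.
arXiv:2611.09335, 2026.
\bibitem{Harris} T. E. Harris. Contact interactions on a lattice. \emph{Ann.
Probab.} 2:969--988, 1974.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded
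random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.
\bibitem{Kriv} M. Krivelevich. Finding and using expanders in locally sparse
graphs. \emph{SIAM J. Discrete Math.} 32, 2018. arXiv:1704.00465.
\bibitem{LS} S. Lalley and W. Su. Contact processes on random regular graphs.
\emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao. Exponential
extinction time of the contact process on finite graphs. \emph{Stochastic
Process. Appl.} 126, 2016. arXiv:1203.2972.
\bibitem{MV} J.-C. Mourrat and D. Valesin. Phase transition of the contact
process on random regular graphs. \emph{Electron. J. Probab.} 21, 2016.
arXiv:1405.0865.
\bibitem{NNS} D. Nam, O. Nguyen and A. Sly. Critical value asymptotics for the
contact process on random graphs. \emph{Trans. Amer. Math. Soc.} 375, 2022.
arXiv:1910.13958.
\bibitem{Okamoto} M. Okamoto. Some inequalities relating to the partial sum of
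binomial probabilities. \emph{Ann. Inst. Statist. Math.} 10:29--35, 1959.
\bibitem{Pemantle} R. Pemantle. The contact process on trees. \emph{Ann.
Probab.} 20:2089--2116, 1992.
\bibitem{SKZ} A. Saade, F. Krzakala and L. Zdeborov\'a. Spectral clustering of
graphs with the Bethe Hessian. In \emph{Advances in Neural Information
Processing Systems} 27, 2014.
\bibitem{Wormald} N. C. Wormald. Models of random regular graphs. In
\emph{Surveys in Combinatorics 1999}, pages 239--298. Cambridge University
Press, 1999.
\end{thebibliography}

\end{document}
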